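# A short, self-contained proof of the Paunonen–Seifert theorem on periodic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen and Seifert showed that a polynomial resolvent bound for the monodromy operator of a bounded periodic evolution family on a Hilbert space gives rates of convergence to periodic solutions. We prove their theorem in full from first principles. The main step applies the triangle inequality and Parseval's identity to one trigonometric polynomial. It replaces both the Katznelson–Tzafriri theorem and its sharp quantified version. We also prove their second main theorem, on periodically damped unitary groups.

## 1. Statements and previous work

Throughout, $X$ is a complex Hilbert space, $\mathbb T$ is the unit circle, and $\operatorname{Fix}T=\ker(I-T)$.

An *evolution family* is a strongly continuous family $(U(t,s))_{t\ge s\ge0}$ of bounded operators with $U(t,t)=I$ and $U(t,r)U(r,s)=U(t,s)$. It is *$\tau$-periodic* if $U(t+\tau,s+\tau)=U(t,s)$. The *solution* with initial value $x$ is $z(t)=U(t,0)x$. The system is *stable* if all solutions tend to $0$.

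The main theorem is the following.

**Theorem A** ([PS, Theorem 2.1]). *Let $U$ be a $\tau$-periodic evolution family with $\|U(t,s)\|\le M$ for all $t\ge s\ge0$, and let $T=U(\tau,0)$. Suppose that, for some $\alpha\ge1$,*
$$\sigma(T)\cap\mathbb T\subseteq\{1\},\qquad \|(e^{i\theta}-T)^{-1}\|=O(|\theta|^{-\alpha})\quad(\theta\to0).\tag{1}$$
*Let $Z=\overline{\operatorname{Ran}(I-T)}$.*

**(a)** *We have $X=\operatorname{Fix}T\oplus Z$. Let $P$ be the projection onto $\operatorname{Fix}T$ along $Z$. For each $x\in X$, the solution $z_0(t)=U(t,0)Px$ is $\tau$-periodic and $\|z(t)-z_0(t)\|\to0$ as $t\to\infty$. The system is stable if and only if $\operatorname{Fix}T=\{0\}$.*

**(b)** *There are $L,\beta>0$ with $\|z(t)-z_0(t)\|\le Le^{-\beta t}\|x\|$ for all $t\ge0$ and $x\in X$ if and only if $\operatorname{Ran}(I-T)$ is closed.*

**(c)** *If $\gamma>0$ and $x-Px\in\operatorname{Ran}(I-T)^\gamma$, then $\|z(t)-z_0(t)\|=o(t^{-\gamma/\alpha})$.*

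**(d)** *For all $x$ in a dense subspace of $X$, we have $\|z(t)-z_0(t)\|=o(t^{-\gamma})$ for every $\gamma>0$.*

Here $(I-T)^\gamma=\sum_{k\ge0}\binom{\gamma}{k}(-T)^k$. For power-bounded $T$ this series converges absolutely and gives the usual fractional power of the sectorial operator $I-T$; see [HT]. Multiplying series gives $(I-T)^{\gamma+\eta}=(I-T)^\gamma(I-T)^\eta$.

The second theorem concerns the equation $\dot z=(A_0-B(t)B(t)^*)z$. Here $A_0$ generates a unitary group $T_0$ on $X$, $V$ is a Hilbert space, and $B\in L^2_{\rm loc}(\mathbb R_+;\mathcal B(V,X))$. Solutions are understood in the mild sense:
$$z(t)=T_0(t)x-\int_0^tT_0(t-s)B(s)B(s)^*z(s)\,ds.\tag{2}$$

**Theorem B** ([PS, Theorem 3.7]). *Suppose that $B$ is $\tau$-periodic and $T_0(\tau)=I$. Put*
$$G(x)=\Big(\int_0^\tau\|B(t)^*T_0(t)x\|^2dt\Big)^{1/2},\qquad Y=\{x\in X:G(x)=0\}.$$
*Then the evolution family of (2) satisfies (a)–(d) with $\alpha=1$, $\operatorname{Fix}T=Y$ and $Z=Y^\perp$. In particular, the system is stable if and only if $Y=\{0\}$ (approximate observability). The exponential estimate in (b) holds if and only if $G(x)\ge\kappa\|x\|$ for some $\kappa>0$ and all $x\in Z$ (exact $Z$-observability).*

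### Previous proofs

The proof of Theorem A in [PS] quotes five results:

- the mean ergodic theorem;
- the Katznelson–Tzafriri theorem [KT];
- Seifert's discrete analogue [S] of the Borichev–Tomilov theorem [BT];
- the moment inequality for sectorial operators;
- the Esterle–Mittag-Leffler theorem.

The main difficulty lies in the third. It says that a power-bounded Hilbert space operator satisfying (1) obeys
$$\|T^n(I-T)\|=O(n^{-1/\alpha}).\tag{3}$$
I know of two earlier routes to (3) for general $\alpha$.

*Fractional powers.* Seifert [S, Lemma 3.9 and Theorem 3.10] first bounds $(I-T)^\alpha(\lambda-T)^{-1}$ outside the unit disc. He deduces $\|T^n(I-T)^\alpha\|=O(1/n)$ and then interpolates. Batty and Seifert [BS, Theorem 3.4] give a variant using a $2\times2$ operator matrix with off-diagonal entry $T(I-T)^\alpha$. Arnold [A, Section 2] gives a recent version for a larger class of operators. It uses Parseval's identity and duality, and quotes Seifert's resolvent lemma and the moment inequality.

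*Fourier multipliers.* Ng and Seifert [NS] treat more general resolvent growth. They use a smooth frequency decomposition, a limit from outside the disc, and estimates for the resulting convolution kernels.

### What is new

The theorems are those of [PS]. The contribution is the proof, chiefly that of (3) in Section 2. That argument uses only finite sums and the hypothesis on the unit circle itself, and it gives an explicit constant. It needs no estimates off the circle, fractional powers, interpolation, adjoints or kernel estimates.

The other results quoted in [PS] become unnecessary or are replaced by direct arguments of a few lines. The only functional-analytic theorems used for Theorem A are weak compactness of Hilbert space balls and the open mapping theorem. For Theorem B we also dispense with the Volterra operator, the approximation by step functions, and the spectral and Ritt operator theory used in [PS].

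Cutting off an orbit in time and applying Plancherel's theorem is a known device. It appears in Burq and Zworski [BZ] for observability, and in Helffer and Sjöstrand [HS] and Wei [W] for exponential decay. Wei's argument is the closest to ours. Our observation is that, combined with the elementary inequality (4) below, this device gives the sharp polynomial rate directly.

## 2. The decay estimate

The resolvent is continuous on the resolvent set, and $|e^{i\theta}-1|\le|\theta|$. So (1) gives a constant $K$ such that
$$|\lambda-1|^\alpha\|v\|\le K\|(\lambda-T)v\|\qquad(\lambda\in\mathbb T,\ v\in X).\tag{H}$$
We use only (H) from now on. Thus Theorem A will be proved with (H) in place of (1).

**Proposition.** *Suppose that $\|T^j\|\le M$ for all $j\ge0$ and that (H) holds with $\alpha\ge1$. Then*
$$\|T^n(I-T)\|\le6(1+K)M^2\,n^{-1/\alpha}\qquad(n\ge2).$$

*Proof.* Put $\varepsilon=n^{-1/\alpha}$, so that $\varepsilon^{1-\alpha}=n\varepsilon\ge1$. For $\lambda\in\mathbb T$ and $v\in X$,
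$$\|(I-T)v\|\le|\lambda-1|\,\|v\|+\|(\lambda-T)v\|.$$
If $|\lambda-1|\le\varepsilon$, the first term on the right is at most $\varepsilon\|v\|$. Otherwise, by (H), it is at most $K\varepsilon^{1-\alpha}\|(\lambda-T)v\|$. In both cases
$$\|(I-T)v\|\le\varepsilon\big(\|v\|+(1+K)\,n\,\|(\lambda-T)v\|\big).\tag{4}$$

Let $a_j=\sin(\pi j/n)$. Then $a_0=a_n=0$, $|a_j-a_{j-1}|\le\pi/n$ and $\sum_{j=0}^na_j^2=n/2$. Fix a unit vector $x$ and set
$$v(\lambda)=\sum_{j=0}^na_j\lambda^{-j}T^jx.$$
Since $a_0=a_n=0$,
$$(\lambda-T)v(\lambda)=\sum_{j=1}^n(a_j-a_{j-1})\lambda^{1-j}T^jx.$$

Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb T;X)$ with normalised measure. Parseval's identity for finite sums, $\|\sum\lambda^{-j}x_j\|_2^2=\sum\|x_j\|^2$, gives
$$\|v\|_2\le M\sqrt{n/2},\qquad \|(\lambda-T)v\|_2\le\pi M/\sqrt n.$$
Since $\|T^n(I-T)x\|\le M\|T^j(I-T)x\|$ for $0\le j\le n$, it also gives
$$\sqrt{n/2}\;\|T^n(I-T)x\|\le M\|(I-T)v\|_2.$$
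Now insert $v(\lambda)$ into (4) and take $L^2$ norms. We obtain
$$\|T^n(I-T)x\|\le M^2\varepsilon\big(1+\sqrt2\,\pi(1+K)\big)\le6(1+K)M^2\varepsilon.\qquad\square$$

## 3. Proof of Theorem A

By periodicity,
$$U(n\tau+r,0)=U(r,0)T^n\qquad(n\ge0,\ 0\le r<\tau).\tag{5}$$
In particular $\|T^n\|\le M$, so the Proposition gives
$$\delta_n:=\|T^n(I-T)\|=O(n^{-1/\alpha}).$$

**(a)** Since $\delta_n\to0$ and $T$ is power-bounded, $T^ny\to0$ for all $y\in Z$. Hence $Z\cap\operatorname{Fix}T=\{0\}$.

Given $x\in X$, let $p$ be the weak limit of a subsequence of $(T^nx)$. Then $p\in\operatorname{Fix}T$, because $(I-T)T^nx\to0$. Also $x-p\in Z$, because $x-T^nx\in\operatorname{Ran}(I-T)$ and $Z$ is weakly closed. Thus $X=\operatorname{Fix}T\oplus Z$. It follows that $T^nx\to Px$ for all $x$, and so $\|P\|\le M$.

By (5), $z_0$ is $\tau$-periodic and
$$z(n\tau+r)-z_0(n\tau+r)=U(r,0)\,T^n(x-Px).\tag{6}$$
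The norm of this vector is at most $M\|T^n(x-Px)\|$, which tends to $0$. As $z_0$ is periodic, $z(t)\to0$ exactly when $Px=0$. This gives the stability criterion.

**(b)** Let $S=T|_Z$. By (6), the exponential estimate holds if and only if $\|S^n\|$ decays geometrically. This in turn holds if and only if $\|S^n\|<1$ for some $n\ge1$.

Suppose that $\operatorname{Ran}(I-T)$ is closed. The open mapping theorem gives $c>0$ such that each $y\in Z$ equals $(I-T)x$ for some $x$ with $\|x\|\le c\|y\|$. Hence $\|S^n\|\le c\,\delta_n\to0$.

Conversely, if $\|S^n\|$ decays geometrically, then $I-S$ has the bounded inverse $\sum_{n\ge0}S^n$ on $Z$. Hence $\operatorname{Ran}(I-T)=Z$.

**(c)** Write $\gamma=m\eta$, where $m$ is a positive integer and $0<\eta\le1$. The numbers $c_k=(-1)^{k+1}\binom\eta k$, $k\ge1$, are nonnegative and sum to $1$. The binomial series therefore reads
$$(1-s)^\eta=\sum_{k\ge1}c_k(1-s^k)\quad(0\le s\le1),\qquad (I-T)^\eta=\sum_{k\ge1}c_k(I-T^k).$$
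Power-boundedness and the identity $I-T^k=(I-T)\sum_{j<k}T^j$ give
$$\|T^n(I-T^k)\|\le M\min\{2,k\delta_n\}\le3M(1-e^{-k\delta_n}).$$
Multiplying by $c_k$ and summing, we get
$$\|T^n(I-T)^\eta\|\le3M(1-e^{-\delta_n})^\eta\le3M\delta_n^\eta.$$

Now let $x-Px=(I-T)^\gamma y$. We may take $y\in Z$, since $(I-T)^\gamma$ vanishes on $\operatorname{Fix}T$. With $q=\lfloor n/(m+1)\rfloor$,
$$\|T^n(x-Px)\|\le\|T^q(I-T)^\eta\|^m\,\|T^{n-mq}y\|\le(3M)^m\delta_q^\gamma\,\|T^{n-mq}y\|.$$
Here $\delta_q^\gamma=O(n^{-\gamma/\alpha})$ and $\|T^{n-mq}y\|\to0$. So the left side is $o(n^{-\gamma/\alpha})$, and (c) follows from (6).

**(d)** Let $Z_\infty=\bigcap_{m\ge1}\operatorname{Ran}(I-T)^m$. By (c), every $x$ in the subspace $\operatorname{Fix}T\oplus Z_\infty$ has the required decay. It remains to show that $Z_\infty$ is dense in $Z$.

Let $y\in Z$ and $\varepsilon>0$. Since $T^ny\to0$, we can choose integers $n_k\ge1$ with
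$$(1+M)^{k-1}\|T^{n_k}y\|\le2^{-k}\varepsilon\qquad(k\ge1).$$
Put $Q_k=I-T^{n_k}$, so that $\|Q_k\|\le1+M$. For $k>m\ge0$, with empty products equal to $I$,
$$\|Q_{m+1}\cdots Q_ky-Q_{m+1}\cdots Q_{k-1}y\|=\|Q_{m+1}\cdots Q_{k-1}T^{n_k}y\|\le2^{-k}\varepsilon.$$
Hence $y_m=\lim_{k\to\infty}Q_{m+1}\cdots Q_ky$ exists for each $m\ge0$, and $\|y_0-y\|\le\varepsilon$. Each $Q_k$ is $I-T$ times a polynomial in $T$. Therefore
$$y_0=Q_1\cdots Q_my_m\in\operatorname{Ran}(I-T)^m\qquad\text{for every }m\ge1,$$
that is, $y_0\in Z_\infty$. $\square$

## 4. Proof of Theorem B

**The evolution family.** Put $C(t)=B(t)^*T_0(t)$, which is $\tau$-periodic, and $b=\int_0^\tau\|B(t)\|^2dt$. The substitution $u(t)=T_0(-t)z(t)$ turns (2) into
$$u(t)=x-\int_0^tC(s)^*C(s)u(s)\,ds.\tag{7}$$
Since $\|C^*C\|$ is locally integrable, Picard iteration solves this equation uniquely from any initial time. The solution operators $W(t,s)$ form a $\tau$-periodic evolution family.

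As $u$ is an indefinite Bochner integral, $\|u\|^2$ is locally absolutely continuous, with derivative $-2\|Cu\|^2$ almost everywhere. Thus $U(t,s)=T_0(t)W(t,s)T_0(-s)$ is a $\tau$-periodic evolution family of contractions, and $Tx=u(\tau)$. Setting $D(x)=\|Cu\|_{L^2(0,\tau;V)}$, we have
$$\|x\|^2-\|Tx\|^2=2D(x)^2.\tag{8}$$

**Comparison of $D$ and $G$.** Comparisons of this kind between damped and undamped motion go back to Haraux [H]. By (7) and the Cauchy–Schwarz inequality,
$$\|u(t)-x\|\le\sqrt b\,D(x)\qquad(0\le t\le\tau).\tag{9}$$
Since $G(x)=\|Cx\|_{L^2(0,\tau;V)}$, the triangle inequality gives $G(x)\le(1+b)D(x)$.

By (8), $\operatorname{Re}\langle x-Tx,x\rangle=D(x)^2+\frac12\|x-Tx\|^2$. Using (7) again, we get
$$D(x)^2\le|\langle x-Tx,x\rangle|=\Big|\int_0^\tau\langle Cu,Cx\rangle\,dt\Big|\le D(x)G(x).\tag{10}$$
Consequently
$$D(x)\le G(x)\le(1+b)D(x).\tag{11}$$
By (8) and (9), $Tx=x$ if and only if $D(x)=0$. Hence $\operatorname{Fix}T=Y$.

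**Verification of (H).** This computation follows [PS, Proposition 3.4]. Let $\|x\|=1$, $\lambda\in\mathbb T$ and $d=\|(\lambda-T)x\|$. By (8),
$$D(x)^2=\tfrac12(1-\|Tx\|^2)\le1-\|Tx\|\le d.$$
So (10) and (11) give
$$|\lambda-1|=|\langle(\lambda-T)x,x\rangle-\langle x-Tx,x\rangle|\le d+(1+b)D(x)^2\le(2+b)d.$$
This is (H) with $\alpha=1$ and $K=2+b$. Sections 2 and 3 now yield (a)–(d), with $M=1$. In particular $\|P\|\le1$, so the projection $P$ is orthogonal and $Z=Y^\perp$.

**Exponential convergence.** Suppose that $G(x)\ge\kappa\|x\|$ on $Z$. By (8) and (11),
$$\|Tx\|^2\le\big(1-2\kappa^2(1+b)^{-2}\big)\|x\|^2\qquad(x\in Z).$$
Thus $\|T|_Z\|<1$, and the exponential estimate follows.

Conversely, suppose that the exponential estimate holds. By the proof of (b), $I-T$ is boundedly invertible on $Z$. So for some $c>0$, (9) and (11) give
$$\|x\|\le c\|x-Tx\|\le c\sqrt b\,D(x)\le c\sqrt b\,G(x)\qquad(x\in Z).$$
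This is exact $Z$-observability. $\square$

## References

[A] L. Arnold, *Rates of decay for $(\alpha,\beta)$-Ritt–Kreiss operators*, arXiv:2606.14323 (2026).

[BS] C. Batty and D. Seifert, *Some developments around the Katznelson–Tzafriri theorem*, Acta Sci. Math. (Szeged) 88 (2022); arXiv:2204.13411.

[BT] A. Borichev and Yu. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.

[BZ] N. Burq and M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004), 443–471.

[H] A. Haraux, *Une remarque sur la stabilisation de certains systèmes du deuxième ordre en temps*, Portugal. Math. 46 (1989), 245–258.

[HS] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171 (2010).

[HT] M. Haase and Yu. Tomilov, *Domain characterizations of certain functions of power-bounded operators*, Studia Math. 196 (2010), 265–288.

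[KT] Y. Katznelson and L. Tzafriri, *On power bounded operators*, J. Funct. Anal. 68 (1986), 313–328.

[NS] A. C. S. Ng and D. Seifert, *Optimal rates of decay in the Katznelson–Tzafriri theorem for operators on Hilbert spaces*, J. Funct. Anal. 279 (2020); arXiv:2002.06236.

[PS] L. Paunonen and D. Seifert, *Asymptotics for periodic systems*, J. Differential Equations 266 (2019); arXiv:1704.08081.

[S] D. Seifert, *Rates of decay in the classical Katznelson–Tzafriri theorem*, J. Anal. Math. 130 (2016), 329–354.

[W] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021); arXiv:1811.11904.
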